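# A no-go theorem for the continuum limit of unitary sl(N/K) integrable super spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** I prove that no Hermitian chain built on a unitary solution of the rational gl(N/K) Yang–Baxter algebra is relativistic at its supersymmetric point. The result covers all N, K ≥ 1 and all unitary rectangular representations, typical or atypical. It holds for both signs of the Hamiltonian and for any real combination of the higher local charges. At inverse temperature β, the free energy per site lies at least cβ^{-3/2} below the ground state energy. As a function of the u(1) chemical potential A, the ground state energy has a singularity at least as strong as |A|^{3/2}. Both exponents are attained by every nearest neighbour chain with a unitary typical fermionic representation. The proof uses neither the Bethe ansatz nor any knowledge of the ground state. An example shows that supersymmetry without the Yangian would not be enough.

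## 1. Introduction

Integrable antiferromagnets with an ordinary symmetry such as sl(N) are described at low energy by Wess–Zumino models [1]. Their free energy per site approaches the ground state energy like $\beta^{-2}$ [2], and their energy is quadratic in a weak field. The $\beta^{-2}$ law holds for any finite collection of massless relativistic modes, whatever their velocities, and massive modes contribute less.

Saleur [3] found that superalgebras behave differently. In the sl(N/K) chains he studied, some excitations have a quadratic dispersion. A relativistic theory, of Gross–Neveu type, appears only after a chemical potential $A$ breaks the supersymmetry. His analysis rests on the string hypothesis and on identifying the ground state case by case. For small Dynkin parameter and one sign of the Hamiltonian, the conclusion was left as a guess, except at one value of that parameter. Doped spin $S$ chains were analysed by the same method in [4], and Volin [5] extended the string equations to all rectangular representations. Work on continuum limits then turned to non-unitary alternating chains [6,7].

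The absence of a relativistic limit is usually attributed to the lack of a singlet, or of dual representations, in the Hilbert space [5,7]. This cannot be the whole reason: section 7 gives a relativistic chain with the same Hilbert space and the same symmetry as a non-relativistic one. Single-mode variational bounds on Goldstone fermions [8] are linear in the momentum and do not decide the question either. I know of no earlier proof of the general statement.

I show here that it is a theorem. Let $e(A)$ and $f(\beta,A)$ be the ground state energy and the free energy per site. For every chain in the class defined in section 2 there is a constant $c>0$ such that

$$f(\beta,0)\le e(0)-c\,\beta^{-3/2},\qquad e(A)+e(-A)-2e(0)\le -c\,|A|^{3/2}\tag{1.1}$$

for large $\beta$ and small $A$. The supersymmetric point is therefore always at least as singular as a Pokrovsky–Talapov point [9].

The idea is to treat the auxiliary space as a particle, or probe, that crosses the chain with a large rapidity of order $Q$. Integrability limits the energy it deposits to $O(Q^{-2})$. Unitarity and supersymmetry force it to exchange a fermion with the chain over a distance of order $Q^2$, *whatever the state of the chain*. On such a stretch, of order $Q$ probes act almost independently. One thus creates an entropy density $1/Q$ at the cost of an energy density $1/Q^3$.

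Section 2 defines the models. Sections 3 and 4 estimate the effect and the cost of the probes, and section 5 proves (1.1). Section 6 gives matching bounds for the typical fermionic representations. Section 7 examines what happens without the hypotheses.

Several ingredients come from elsewhere. Section 2.3 generalizes Sutherland's equation [10], and unitary monodromy matrices are familiar from the theory of quasi-local charges [11]. Section 4 is a relative of the Lieb–Schultz–Mattis twist [12]. The entropy count in section 5 follows the pattern of Nayak's bound for random access codes [13]. The comparison with a Casimir operator in section 6 is modelled on work on the Heisenberg ferromagnet [14].

## 2. The models

### 2.1 Conventions

Fix $N,K\ge1$ and set $d=N+K$. A probe is a copy of $\mathbb C^{N/K}$, with matrix units $e_{ab}$. Bosonic indices are written $i$ and fermionic ones $\alpha$. The projectors on the bosonic and fermionic subspaces are $\Pi_+$ and $\Pi_-$, and $\Pi=\Pi_+-\Pi_-$. Tensor products are graded, so an even operator commutes with all operators on other factors.

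I expand an operator involving a probe as $Y=\sum e_{ab}Y_{ab}$, and call the pair $(a,b)$ odd if exactly one index is fermionic. The partial traces over the probe are

$$\mathrm{Tr}\,Y=\sum_a Y_{aa},\qquad \mathrm{Str}\,Y=\mathrm{Tr}(\Pi Y),\qquad \mathrm{tr}=\mathrm{Tr}/d .$$

The last one does not increase norms. Subscripts distinguish probes. The graded permutation $P=\sum(-1)^{|b|}e^{(1)}_{ab}e^{(2)}_{ba}$ obeys $PY_2=Y_1P$, $\mathrm{Str}_2P=1$ and $\mathrm{Tr}_2P=\Pi_1$.

All estimates are in operator norm. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on the model.

### 2.2 The hypotheses

Each site carries a finite dimensional unitary representation $V$ of gl(N/K), so that $E_{ab}^\dagger=E_{ba}$. Define

$$X=\sum(-1)^{|b|}e_{ab}E_{ba},\qquad D=K\,\mathrm{Tr}(\Pi_+X)-N\,\mathrm{Tr}(\Pi_-X)=\sum_{i,\alpha}\{E_{i\alpha},E_{i\alpha}^\dagger\}.\tag{2.1}$$

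I make three assumptions.

**(i)** $D\ge\kappa$ for some $\kappa>0$. This is automatic if $V$ is irreducible of dimension greater than one. Indeed, the kernel of $D$ is the submodule killed by all odd generators.

**(ii)** There is an even Lax operator $\mathcal L(u)=1+iX/u+O(u^{-2})$, analytic in $1/u$ near zero and unitary for large real $u$, such that

$$(u-v+iP)\,\mathcal L_1(u)\mathcal L_2(v)=\mathcal L_2(v)\mathcal L_1(u)\,(u-v+iP).\tag{2.2}$$

I write $\mathcal L^x$ for its copy at site $x$, and $T_I=\mathcal L^y\cdots\mathcal L^x$ for the monodromy matrix of the interval $I=[x,y]$.

**(iii)** The Hamiltonian of an interval is $H_I=\sum_{J\subset I}w_J$. The sum runs over intervals $J$ of bounded length. The terms $w_J$ are even, Hermitian and gl(N/K) invariant, and the family is translation invariant. Uniformly in $I$, for large real $u$,

$$\|[H_I,T_I(u)]\|\le C/u^2 .\tag{2.3}$$

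The u(1) charge is $F=\sum_{x,\alpha}E_{\alpha\alpha}(x)$. Expanding (2.2) at large $v$ shows that $\mathcal L$ is invariant, so it commutes with $F+\Pi_-$.

I work on the open chain with $H=H_{[1,L]}$, and call $E(A)$ the lowest eigenvalue of $H+AF$. The limits $e(A)$ and $f(\beta,A)$ are the same for the periodic chain, since the two Hamiltonians differ by a bounded operator.

### 2.3 The standard chains

Let $V_t$ be the irreducible representation generated by a vacuum with

$$E_{\alpha i}|0\rangle=E_{ii'}|0\rangle=0,\qquad E_{\alpha\alpha'}|0\rangle=t\,\delta_{\alpha\alpha'}|0\rangle .$$

These are the fermionic representations of [3]. For real $t>N-1$, $V_t$ is unitary and typical, of dimension $2^{NK}$. For integer $1\le t\le N-1$ it is the unitary atypical representation whose Young diagram has $t$ rows and $K$ columns [15]. As in [3], negative $t$ is obtained by exchanging $N$ and $K$.

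I call $V$ rectangular if it is one of these, or any other non-trivial covariant representation with a rectangular diagram. This includes the symmetric representations of [3,4].

For such $V$, the product $\mathbb C^{N/K}\otimes V$ has at most two irreducible components. Hence $(X-x_0)^2=x_1^2$ for some real $x_0,x_1$, and (ii) holds with

$$\mathcal L(u)=e^{ix_0/u}\,\frac{1+i(X-x_0)/u}{\sqrt{1+x_1^2/u^2}} .$$

I use the following known facts [16,17]. For covariant representations they follow from fusion, exactly as for gl(N). There is an invariant operator $\check R(w)$ on $V\otimes V$ satisfying

$$\check R(w)\,\mathcal L^{x+1}(u)\,\mathcal L^{x}(u+w)=\mathcal L^{x+1}(u+w)\,\mathcal L^{x}(u)\,\check R(w).\tag{2.4}$$

The product $V\otimes V$ is multiplicity free, and each eigenvalue of $\check R$ is a product of factors $(y+iw)/(y-iw)$ with real $y\neq0$. So $\check R(0)=1$, and $\check R$ is unitary for real $w$.

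For $V_t$ with $t>N-1$, the components are labelled by the Young diagrams $\lambda$ with at most $N$ rows and $K$ columns. The empty diagram is the component generated by two vacua, and the full diagram the one generated by two completely filled sites. The density $h=-i\check R'(0)$ is

$$h=\sum_\lambda\Big(\sum_{(i,j)\in\lambda}\frac{2}{t+j-i}\Big)\mathcal P_\lambda ,\tag{2.5}$$

with $\mathcal P_\lambda$ the orthogonal projectors. The Hamiltonian of [3] is $\epsilon\sum_xh_{x,x+1}$ with $\epsilon=\pm1$.

I now check (iii) for the whole hierarchy of local charges. On $I=[1,n]$, set

$$G(w)=\check R_{n-1,n}(w)\cdots\check R_{12}(w),\qquad \mathcal H(w)=-iG^{-1}G'=\sum_m w^mH^{(m)}_I .$$

Then $H^{(0)}_I=\sum h$, and the $H_I^{(m)}$ are the higher charges with free ends.

In $\mathcal H$, the operator $-i\check R^{-1}\check R'$ on each bond is conjugated successively by the matrices $\check R$ to its left. Each extension of the support by one site costs a power of $w$. So $H_I^{(m)}$ has the form required in (iii), with terms on at most $m+2$ sites.

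Let $k(w)=\mathcal L^1(u)^{-1}\mathcal L^1(u+w)$ and $\hat k(w)=\mathcal L^n(u+w)\mathcal L^n(u)^{-1}$. Repeated use of (2.4) gives $GTk=\hat kTG$. Differentiating in $w$,

$$i\big(\mathcal H-T\,k\mathcal Hk^{-1}\,T^\dagger\big)=G^{-1}\hat k'\hat k^{-1}G-T\,k'k^{-1}T^\dagger .$$

Every Taylor coefficient of $k-1$ and $\hat k-1$ is $O(u^{-2})$ and involves only one end site. At a fixed order in $w$, both $k\mathcal Hk^{-1}-\mathcal H$ and $G^{-1}\hat k'\hat k^{-1}G$ involve a bounded number of sites, so they are $O(u^{-2})$ uniformly in $n$. This proves (2.3) for each $H^{(m)}$.

Every finite real combination of the $H^{(m)}$, in any rectangular representation, therefore satisfies (i)–(iii).

## 3. The monodromy matrix at large rapidity

### 3.1 The entries almost supercommute

Let $T(u)$ be any ordered product of unitary solutions of (2.2). It satisfies (2.2) as well. Set

$$Z=iT^\dagger T',\qquad \tilde Z=iT'T^\dagger,\qquad z=\|T'(u)\|,$$

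and suppose $z\le1$. Multiplying (2.2) on both sides by $T_2(v)^\dagger$ gives

$$(u-v)\,[T_2(v)^\dagger,T_1(u)]=i\big(T_1(u)T_1(v)^\dagger-T_2(v)^\dagger T_2(u)\big)P .$$

In the limit $v\to u$,

$$[T_2^\dagger,T_1]=(\tilde Z_1-Z_2)\,P .\tag{3.1}$$

The right side has norm at most $2z$. For odd $(a,b)$, the anticommutator $\{T_{ab},T_{ab}^\dagger\}$ is, up to a sign, an entry of the left side. It dominates $T_{ab}^\dagger T_{ab}$, so $\|T_{ab}\|^2\le2z$. Hence

$$[\Pi,T]=O(\sqrt z).\tag{3.2}$$

For even $B,B'$, the properties of $P$ give $\mathrm{Str}(BB')-\mathrm{Str}(B'B)=\mathrm{Str}_{12}(P[B_2,B'_1])$. Let $Y$ be an even operator acting on the probe and on factors that $T$ does not touch. Taking $B=T^\dagger$ and $B'=YT$,

$$\mathrm{Str}(T^\dagger YT)-\mathrm{Str}\,Y=\mathrm{Str}_{12}\big(PY_1[T_2^\dagger,T_1]\big).\tag{3.3}$$

The right side is $O(z)\|Y\|$. Apply this to $\Pi_\pm Y$, and use (3.2) to move $\Pi_\pm$ through $T^\dagger$. The result is

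$$\mathrm{Tr}(\Pi_\pm T^\dagger YT)=\mathrm{Tr}(\Pi_\pm Y)+O(\sqrt z)\,\|Y\|.\tag{3.4}$$

The same argument applies with $T$ and $T^\dagger$ exchanged.

### 3.2 One probe

Take $p$ small and $Q\ge1/p$. Let $T$ be the monodromy matrix of a *block* of $\ell=\lfloor pQ^2\rfloor$ sites, at a real rapidity with $Q\le|u|\le2Q$. Then $z=O(p)$, for the block and for any part of it.

Writing $T_{<y}$ for the product over the sites of the block to the left of $y$,

$$Z=\sum_yT_{<y}^\dagger\big(X^y/u^2+O(Q^{-3})\big)T_{<y}.$$

There is a similar formula for $\tilde Z$, with the sites to the right of $y$. Applying (3.4) term by term,

$$\mathrm{Tr}(\Pi_\pm Z)=a_\pm+O(p^{3/2}),\qquad \mathrm{Tr}(\Pi_\pm \tilde Z)=a_\pm+O(p^{3/2}),\qquad a_\pm=\frac1{u^2}\sum_y\mathrm{Tr}(\Pi_\pm X^y).\tag{3.5}$$

Each term of $a_\pm$ commutes with all Lax operators but one, and that one is $1+O(1/Q)$. So $T^\dagger a_\pm T=a_\pm+O(p^2)$. By assumption (i),

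$$\mathcal D\equiv Ka_+-Na_-=u^{-2}\sum_yD^y\ \ge\ \kappa p/8 .\tag{3.6}$$

Let $W=T^\dagger\Pi T$ be the parity of the outgoing probe. Define the operators on the block

$$\Phi_+=\tfrac1N\mathrm{Tr}(\Pi_+T^\dagger\Pi_-T),\qquad \Phi_-=\tfrac1K\mathrm{Tr}(\Pi_-T^\dagger\Pi_+T).$$

Their expectation values are the probabilities that a probe entering in the state $\Pi_+/N$ or $\Pi_-/K$ changes parity. They satisfy $\mathrm{Str}\,W=d-2(N\Phi_++K\Phi_-)$. On the other hand, (3.3) with $Y=\Pi$ and (3.1) give

$$\mathrm{Str}\,W-d=\mathrm{Str}_{12}\big(\Pi_1(\tilde Z_1-Z_2)\big)=(N-K)\,\mathrm{Tr}\,\tilde Z-(N+K)\,\mathrm{Str}\,Z .$$

With (3.5), this becomes

$$N\Phi_++K\Phi_-=\mathcal D+O(p^{3/2}).\tag{3.7}$$

I also need to know that the block remembers the probe. Let a second probe, with the same rapidity, serve as a detector. Set $\Gamma=[T_2^\dagger,T_1]$. Since $[T_2,T_1]=-T_2\Gamma T_2$,

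$$T_1^\dagger W_2T_1-W_2=T_1^\dagger(\Gamma\Pi_2-W_2\Gamma)T_2=[\Theta P,\Pi_2]+O(p^{3/2}),\qquad \Theta=Z_1-T_1^\dagger Z_2T_1 .$$

The second step uses $\Gamma=O(p)$, the bound (3.2), and the identity $T_1^\dagger\Gamma T_2=\Theta P$, which follows from (3.1).

Let $P^{\rm odd}$ be the part of $P$ with odd $(a,b)$. It obeys $\mathrm{Tr}_1P^{\rm odd}=0$ and $[\Pi_2,P^{\rm odd}]=[\Pi_2,P]$. Even operators acting only on the two probes can be cycled inside $\mathrm{Tr}_{12}$, and $P[\Pi_2,P]=\Pi_1-\Pi_2$. Therefore

$$\mathrm{Tr}_{12}\big(P^{\rm odd}\,T_1^\dagger W_2T_1\big)=\mathrm{Tr}_{12}\big((\Pi_1-\Pi_2)\Theta\big)+O(p^{3/2}).$$

By (3.5) and the remark after it, the trace on the right equals $2d(a_+-a_-)-2(N-K)(a_++a_-)=4\mathcal D$, up to $O(p^{3/2})$. Carrying out $\mathrm{Tr}_2$ on the left, I obtain

$$\sum_{(a,b)\ \rm odd}\pm\,\mathrm{Tr}\big(e_{ab}\,T^\dagger W_{ab}T\big)=4\mathcal D+O(p^{3/2}).\tag{3.8}$$

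Now fix $p$ so small that the errors in (3.7) and (3.8) are less than half the bound in (3.6). There is then a constant $\eta>0$, independent of $Q$ and $u$, with two properties. First,

$$\Phi_++\Phi_-\ge4\eta .\tag{3.9}$$

Second, for **every** state $\omega$ of the block there is an odd pair $(a,b)$ with

$$\big|\omega\big(\mathrm{tr}(e_{ab}\,T^\dagger W_{ab}T)\big)\big|\ge2\eta .\tag{3.10}$$

### 3.3 Several probes

Let $U=T_m\cdots T_1$ describe $m$ other probes crossing the same block. Suppose their rapidities obey $\sum_k(u-v_k)^{-2}\le4/\Delta^2$, with $\Delta$ large. Give the label 0 to the probe of rapidity $u$, and set

$$R_{0k}=e^{i\theta_kP_{0k}},\qquad \theta_k=\arctan\frac1{u-v_k},\qquad \mathcal R=R_{01}\cdots R_{0m}.$$

Repeated use of (2.2) gives $T_0U=\mathcal R^\dagger UT_0\mathcal R$.

As a function of $u$, $\mathcal R$ is itself a unitary monodromy matrix, whose sites are the other probes, and it has $z\le4/\Delta^2$. By (3.2), $\mathcal R\Pi_0\mathcal R^\dagger=\Pi_0+O(1/\Delta)$. Since $U$ commutes with $\Pi_0$,

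$$U^\dagger W_0U=\mathcal R^\dagger W_0\mathcal R+O(1/\Delta).\tag{3.11}$$

This has two consequences. The operators $\Phi_\pm$ are affine functions of $\mathrm{Tr}(\Pi_\pm W)$. Applying (3.4) to $\mathcal R$, with $Y=W_0$, therefore gives

$$U^\dagger\Phi_\pm U=\Phi_\pm+O(1/\Delta).\tag{3.12}$$

Next, if $Y$ does not act on probe $k$, then $\mathrm{tr}_kP_{0k}=\Pi_0/d$ implies

$$\mathrm{tr}_k(R_{0k}^\dagger YR_{0k})=e^{-i\theta_k\Pi_0/d}\,Y\,e^{i\theta_k\Pi_0/d}+O(\theta_k^2)\|Y\|.$$

Trace (3.11) over the probes $1,\dots,m$ in turn. The errors add up to $O(1/\Delta)$, and the rotations only multiply each entry by a numerical phase:

$$\mathrm{tr}_{1\dots m}(U^\dagger W_{ab}U)=e^{i\varphi_{ab}}\,W_{ab}+O(1/\Delta).\tag{3.13}$$

I fix $\Delta$ so large that the errors in (3.12) and (3.13) are at most $\eta$. From now on $p,\eta,\Delta$ are constants of the model, and $Q$ is large.

## 4. The energy cost of a probe

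By (2.3), a probe that crosses the whole chain changes the energy by $O(Q^{-2})$. A probe that starts or stops in the bulk could cost as much as $1/Q$. This larger term can be cancelled by two coin tosses.

Fix a block and a number $u\in[Q,2Q]$. The probe enters at the left end of the block with rapidity $su$, where $s=\pm1$ is a fair coin. At the right end of the block a second fair coin is tossed. The probe either stops there, or continues to the right end of the chain with rapidity $su/2$.

Call $\mathcal U$ the resulting unitary. In terms of the inverse rapidity $g$, the profile is:

- $g=0$ to the left of the block;
- $g=s/u$ inside the block;
- $g=0$ or $g=2s/u$ to the right of the block.

At each of the two junctions, the jump of $g$ has mean zero given the profile to its left.

Split $H$ into the Hamiltonians of the three intervals and a bounded number of terms $w_J$ that straddle a junction. The Hamiltonian of each interval commutes with the Lax operators of the other two. By (2.3), it changes by $O(Q^{-2})$.

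For a straddling term, let $\delta g$ be the jump at its junction and $J'$ the part of $J$ to the right of it. Invariance gives $[w_J,\sum_{x\in J}X^x]=0$. Hence

$$\mathcal U^\dagger w_J\,\mathcal U=w_J+i\,\delta g\ \mathcal U_{<J}^\dagger\Big[w_J,\sum_{x\in J'}X^x\Big]\mathcal U_{<J}+O(Q^{-2}),$$

where $\mathcal U_{<J}$ is the product of the Lax operators to the left of $J$. That product depends only on the profile to the left of the junction, so the middle term averages to zero. With $\mathbb E$ the average over the coins, I conclude that

$$\big\|\mathbb E\,(\mathcal U^\dagger H\,\mathcal U)-H\big\|\le C/Q^2 .\tag{4.1}$$

This is an operator bound, valid for any state of the chain and of the probe. It can be iterated: $\nu$ probes with independent coins cost at most $C\nu/Q^2$ on average.

## 5. The free energy and the ground state energy

Suppose $L\ge\ell$, and mark $\lfloor L/\ell\rfloor$ consecutive blocks. Assign to each block $\lfloor Q/\Delta\rfloor$ probes, with $u=Q+j\Delta$ for $j=1,2,\dots$. Each is sent as in section 4, in the order of increasing $j$. Whatever the signs $s$, the rapidities within a block satisfy the separation condition of section 3.3. The total number of probes is

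$$\nu\ge cL/Q .\tag{5.1}$$

### 5.1 Small temperature entropy

Put the chain in a ground state of $H+AF$ with definite parity. Give each probe $m$ a reference copy $r_m$, and prepare the pair in the even state $|\Omega\rangle=d^{-1/2}\sum_a|a\rangle|a\rangle$. Call $\Psi$ the total initial state. Treat the blocks **from left to right**, and call $\mathcal U$ the total unitary. For the moment, fix the outcomes of all the coins.

Consider one probe $m$, its block, and the operator $W_{ab}$ of that block at the rapidity of this probe. Probes assigned to later blocks never touch the block. The continuations of its own probes beyond its right end commute with $W_{ab}$, and with the passage of the other probes through it. All these factors drop out of $\mathcal U^\dagger W_{ab}\,\mathcal U$.

Let $\omega$ be the state of the block just before probe $m$ enters, and let $U$ describe the later probes of the same block. At that moment these probes, and probe $m$, are maximally mixed and uncorrelated with the chain. Therefore

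$$\langle\Psi|e^{(m)}_{ab}\,\mathcal U^\dagger W_{ab}\,\mathcal U|\Psi\rangle=\omega\Big(\mathrm{tr}_m\big[e^{(m)}_{ab}\,T_m^\dagger\ \mathrm{tr}_{\rm later}(U^\dagger W_{ab}U)\ T_m\big]\Big).$$

By (3.10) and (3.13), this has modulus at least $\eta$ for some odd pair $(a,b)$.

Now $\langle\Omega|e_{ab}=\pm\langle\Omega|\hat e_{ba}$, where $\hat e_{ba}$ acts on $r_m$ and commutes with $\mathcal U$. So in the final state

$$|\langle\hat e_{ba}W_{ab}\rangle|\ge\eta .$$

The operator $\hat e_{ba}W_{ab}$ has norm at most one. It is a product of an odd operator on $r_m$ and an odd operator on the chain $\mathcal C$. Its expectation therefore vanishes in the product of the two marginal states, which are even. Pinsker's inequality $I\ge\frac12\|\rho_{r\mathcal C}-\rho_r\otimes\rho_{\mathcal C}\|_1^2$ then bounds the mutual information:

$$I(r_m:\mathcal C)\ge\eta^2/2 .$$

The references are still in a product state. For independent $r,r'$, strong subadditivity gives $I(rr':\mathcal C)\ge I(r:\mathcal C)+I(r':\mathcal C)$. The Araki–Lieb inequality gives $I(r:\mathcal C)\le2S(\mathcal C)$ [18].

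These inequalities apply to even states of graded systems. One orders the factors as $r,\mathcal C,r'$, so that every subsystem involved is consecutive, and the reduced states are then ordinary partial traces. For every outcome of the coins, the final entropy of the chain thus obeys

$$S(\mathcal C)\ge\tfrac12\sum_mI(r_m:\mathcal C)\ge\nu\eta^2/4 .\tag{5.2}$$

Each probe changes $F$ by at most one. Insert the final state in the variational principle $\log\mathrm{Tr}\,e^{-\beta H}\ge S-\beta\langle H\rangle$, applied to $H+AF$, and average over the coins. With (4.1),

$$\log\mathrm{Tr}\,e^{-\beta(H+AF-E(A))}\ \ge\ \nu\Big(\frac{\eta^2}4-\frac{C\beta}{Q^2}-\beta|A|\Big).$$

Choose $Q$ to be a sufficiently large multiple of $\sqrt\beta$. The condition $L\ge\ell$ becomes $\beta\le cL$. With (5.1), this proves the first result.

**Under (i)–(iii), there are constants $c,\beta_0>0$ such that, for $\beta_0\le\beta\le cL$ and $\beta|A|\le c$,**

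$$\log\mathrm{Tr}\,e^{-\beta(H+AF-E(A))}\ \ge\ c\,L/\sqrt\beta .\tag{5.3}$$

Letting $L\to\infty$ gives $f(\beta,A)\le e(A)-c\beta^{-3/2}$, which contains the first half of (1.1). The entropy per site is at least $\beta(e-f)\ge c\beta^{-1/2}$. This is incompatible with the $\beta^{-2}$ law of a relativistic theory.

The obstruction is already visible at finite size. When $\beta$ is a small multiple of $L$, the open chain has a partition function at least $e^{c\sqrt L}$. For a conformal theory with a discrete spectrum it would tend to a finite limit.

### 5.2 The case $A\neq0$

Start now from a ground state of $H$, and treat the blocks **from right to left**. No block is then touched before its own probes arrive. I compare two processes. In the first, all probes enter in the state $\Pi_+/N$. In the second, all enter in the state $\Pi_-/K$.

By conservation of $F+\sum_m\Pi_-^{(m)}$, a probe that leaves with changed parity lowers $F$ by one in the first process, and raises it by one in the second. No probe can have the opposite effect. Let $G_+$ be the mean decrease of $F$ in the first process and $G_-$ the mean increase in the second.

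Each probe stops at the end of its block with probability $1/2$, independently of what happened before. By (3.12), its probability of having changed parity at that point is at least $\langle\Phi_\pm\rangle-\eta$. Here the expectation is taken in the *initial* state, which is the same for both processes. Counting only the probes that stop, and using (3.9),

$$G_++G_-\ge\tfrac12\,\nu\,(4\eta-2\eta)=\nu\eta .$$

For $A>0$, use the first final state as a trial state for $H+AF$, and the second for $H-AF$. The initial value of $F$ cancels in the sum, and (4.1) gives

$$E(A)+E(-A)-2E(0)\le\nu\,(2C/Q^2-\eta A).$$

Choosing $Q$ to be a sufficiently large multiple of $A^{-1/2}$ proves the second result.

**Under (i)–(iii), there are constants $c,C,A_0>0$ such that, for $C/L\le A\le A_0$,**

$$E(A)+E(-A)-2E(0)\le-c\,L\,A^{3/2}.\tag{5.4}$$

This gives the second half of (1.1). The compressibility is never finite at the supersymmetric point. The scaling $A\propto Q^{-2}$ is the one found in [3] between the chemical potential and the Fermi rapidity. Here it arises without any Bethe roots.

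## 6. The typical fermionic representations

I now show that the exponents cannot be improved, for any $N$ and $K$. Take $V=V_t$ with $t>N-1$, and $H=\epsilon\sum h$.

### 6.1 The case $\epsilon=1$

For an interval $B$ of $n$ sites, let $\mathcal P_B$ project on the submodule generated by the vacuum. This submodule has dimension at most $d_0=2^{NK}$. On it, the magnon number $\mathcal N=\sum_{x,i}E_{ii}(x)$ is at most $NK$. By (2.5), $h$ is invariant and non-negative, and its kernel is this submodule for $n=2$. I use nothing else about $h$. In particular $H_B\mathcal P_B=0$ and $e(0)=0$.

The module $V^{\otimes n}$ is unitary, hence completely reducible. Order the fermionic indices first. A highest weight vector then has weights $E_{ii}=m_i$ and $E_{\alpha\alpha}=nt-r_\alpha$, with

$$m_1\ge\dots\ge m_N\ge0,\qquad 0\le r_1\le\dots\le r_K,\qquad \sum m_i=\sum r_\alpha=m .$$

Only the vacuum has $m=0$. On such a vector, the Casimir operator $\sum(-1)^{|b|}E_{ab}E_{ba}$ exceeds its vacuum value by

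$$2ntm+\sum_{i=1}^Nm_i(m_i+N+K+1-2i)-\sum_{\alpha=1}^Kr_\alpha(r_\alpha+N-K-1+2\alpha).$$

The first sum is at least $m(m_N+K)$, and the second at most $m(r_K+N+K-1)$. Unitarity gives $E_{ii}+E_{\alpha\alpha}=\{E_{i\alpha},E_{i\alpha}^\dagger\}\ge0$, so $m_N+nt-r_K\ge0$. The excess is therefore at least $m(nt-N+1)\ge m(n-1)t$.

Let $\Omega_{xy}\ge0$ be this excess for the pair of sites $x,y$. The Casimir operator is quadratic, so the excess for $B$ is the sum over pairs:

$$\sum_{x<y}\Omega_{xy}\ge(n-1)\,t\,(1-\mathcal P_B).\tag{6.1}$$

On neighbouring sites, $\Omega$ vanishes on the kernel of $h$. So does $1-\sigma$, where $\sigma$ is the graded swap with a suitable overall sign. Write $\Omega_{xy}$ as $\Omega_{x,x+1}$ conjugated by the swaps that bring $y$ to $x+1$. Telescoping the product of swaps gives, for any vector $\phi$,

$$\|\Omega_{xy}^{1/2}\phi\|\le C\sum_{x\le x'<y}\|h_{x',x'+1}^{1/2}\phi\| .$$

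By Cauchy–Schwarz, $\Omega_{xy}\le CnH_B$. Summing over pairs and using (6.1),

$$H_B\ge c\,n^{-2}(1-\mathcal P_B).\tag{6.2}$$

So the range of $\mathcal P_B$ is exactly the kernel of $H_B$. It follows that $\mathcal P_B\le\mathcal P_{B'}$ whenever $B'\subset B$.

Now take a segment of $2^J$ sites, and its dyadic intervals $B$ of lengths $2^j$, $1\le j\le J$. Their projectors commute. Apply (6.2) at each scale $j$, and average the resulting bounds with weights $2^{j-J-1}$, whose sum is less than one. This gives

$$H_{\rm segment}\ge\gamma\,\mathcal V,\qquad \mathcal V=\sum_B(1-\mathcal P_B),\qquad \gamma=c\,4^{-J}.\tag{6.3}$$

Let $\mathcal Z_j$ be the trace of $e^{-\beta\gamma\mathcal V}$ for an interval of $2^j$ sites. Separating the range of the largest projector from its complement,

$$\mathcal Z_0=d_0,\qquad \mathcal Z_{j+1}\le d_0+e^{-\beta\gamma}\mathcal Z_j^2 .$$

If $e^{-\beta\gamma}\le1/(4d_0)$, induction gives $\mathcal Z_J\le2d_0$. This allows $2^J\ge c\sqrt\beta$. Cutting the chain into segments only lowers $H$, so $f(\beta,0)\ge-C\beta^{-3/2}$.

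For the ground state energy, consider a joint eigenspace of the projectors on which $\mathcal V=v$. The segment splits into $v+1$ dyadic intervals, possibly single sites, each in its vacuum submodule. Hence $\mathcal N\le NK(1+\mathcal V)$.

If $ANK\le\gamma$, then (6.3) gives $H_{\rm segment}-A\mathcal N\ge-ANK$. This allows $2^J\ge c/\sqrt A$, so the energy per site of $H-A\mathcal N$ is at least $-CA^{3/2}$. That of $H+A\mathcal N$ is zero. Finally, $F+\mathcal N$ is a constant, which cancels in the second difference of $e$.

### 6.2 The case $\epsilon=-1$

The completely filled state of $V_t$ has $E_{ii}=K$ and $E_{\alpha\alpha}=t-N$, and it is killed by all the $E_{i\alpha}$. Add $(-1)^{|a|}(t-N)$ to each $E_{aa}$, which preserves the commutation relations, and exchange bosonic and fermionic indices. This turns $V_t$ into the representation $V_{t'}$ of gl(K/N), with $t'=t+K-N>K-1$. The filled state becomes its vacuum.

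By (2.5), the largest eigenvalue of $h$ belongs to the full diagram only. Up to a constant, $-h$ therefore has exactly the properties used in section 6.1.

Combining this with section 5, I conclude that **for every $N,K\ge1$, every $t>N-1$ and both signs $\epsilon$,**

$$c\,\beta^{-3/2}\le e(0)-f(\beta,0)\le C\beta^{-3/2},\qquad c\,|A|^{3/2}\le2e(0)-e(A)-e(-A)\le C|A|^{3/2}$$

for large $\beta$ and small $A$. These are the scaling laws of a critical point with dynamical exponent exactly 2.

## 7. Some particular cases

Supersymmetry alone does not imply (1.1). For $N=K=1$, the space $V_t$ is that of one fermion $\psi$, and

$$h_{x,x+1}=t^{-1}(\psi_x-\psi_{x+1})^\dagger(\psi_x-\psi_{x+1}).$$

The chain $\sum h$ has dispersion $2(1-\cos k)/t$, in agreement with section 6.

Consider instead $\sum_x(-1)^xh_{x,x+1}$. It acts on the same Hilbert space, and every term is Hermitian and gl(1/1) invariant. The on-site terms cancel in the bulk, and a change of signs of the $\psi_x$ makes the hopping uniform. This is the half filled XX chain, a relativistic Dirac fermion. Its free energy obeys the $\beta^{-2}$ law and $e(A)$ is analytic at zero. With a pair of sites taken as one site, it satisfies every hypothesis except (2.3).

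Unitarity cannot be dropped either. The alternating chains of [6,7] are integrable and fully supersymmetric, and they are found to have relativistic limits. There the representation and its dual contribute to $D$ with opposite signs, so (3.6) fails.

The proof also shows why ordinary algebras escape. For sl(N), the energy estimate of section 4 still holds. But the off-diagonal entries of $T$ are then controlled by a commutator. This is a *difference* $E_{ii}-E_{jj}$ of two densities, and it vanishes on average in an antiferromagnet. For an odd root one gets an anticommutator, which is the *sum* $E_{ii}+E_{\alpha\alpha}$. In a unitary representation, no state can make all these sums vanish.

## 8. Conclusion

The non-relativistic behaviour found in [3] follows from unitarity and the rational Yang–Baxter algebra, independently of the string hypothesis and of the nature of the ground state. It holds for all the unitary representations considered there, including the atypical cases left open. It also holds for every other rectangular representation, and no choice of Hamiltonian among the local charges avoids it. Relativistic sectors may coexist with the soft fermions, but they cannot account for the low energy spectrum. With a small chemical potential, (5.3) confines any purely relativistic regime to temperatures of order $|A|$ or below.

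I have not proved that the theory in this regime is the Gross–Neveu model. That identification remains a Bethe ansatz result. Nor do the arguments apply to non-integer $t$ between $-(K-1)$ and $N-1$, where $V_t$ is not unitary, or to the quantum deformations, whose Lax operators do not have the form (ii).

## References

[1] I. Affleck, Nucl. Phys. B265 (1986) 409.

[2] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. 56 (1986) 742; I. Affleck, Phys. Rev. Lett. 56 (1986) 746.

[3] H. Saleur, "The continuum limit of sl(N/K) integrable super spin chains", solv-int/9905007.

[4] H. Frahm, M. Pfannmüller and A. M. Tsvelik, Phys. Rev. Lett. 81 (1998) 2116; H. Frahm, cond-mat/9904157.

[5] D. Volin, "String hypothesis for gl(n|m) spin chains: a particle/hole democracy", arXiv:1012.3454.

[6] F. H. L. Essler, H. Frahm and H. Saleur, cond-mat/0501197.

[7] C. Candu, "Continuum limit of gl(M|N) spin chains", arXiv:1012.0050.

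[8] N. Sannomiya, H. Katsura and Y. Nakayama, arXiv:1606.03947.

[9] V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. 42 (1979) 65.

[10] B. Sutherland, J. Math. Phys. 11 (1970) 3183.

[11] E. Ilievski, M. Medenjak, T. Prosen and L. Zadnik, J. Stat. Mech. (2016) 064008.

[12] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16 (1961) 407.

[13] A. Nayak, "Optimal lower bounds for quantum automata and random access codes", quant-ph/9904093.

[14] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. 339 (2015) 279; M. Napiórkowski and R. Seiringer, Lett. Math. Phys. 111 (2021) 31.

[15] M. D. Gould and R. B. Zhang, J. Math. Phys. 31 (1990) 2552.

[16] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. 5 (1981) 393.

[17] G. W. Delius, M. D. Gould, J. R. Links and Y.-Z. Zhang, hep-th/9408006 and hep-th/9411241. The rational case is the limit $q\to1$.

[18] H. Araki and E. H. Lieb, Commun. Math. Phys. 18 (1970) 160; E. H. Lieb and M. B. Ruskai, J. Math. Phys. 14 (1973) 1938.
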